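\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\apmd}{\operatorname{ap\,md}}
\newcommand{\esslimsup}{\operatorname*{ess\,limsup}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vk}{v_\kappa}
\newcommand{\dd}{\,d}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Lower curvature bounds from areas of balls:\\
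a short proof of the Lytchak--Stadler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lytchak and Stadler characterized Alexandrov surfaces by upper bounds on
the areas of small balls. We give a short proof, based on a linear
inequality for the inverse square of the conformal factor.
\end{abstract}

\section{Introduction}

The curvature of a smooth Riemannian surface can be read off from the
areas of small balls. It is at least $\kappa$ exactly when these areas do
not exceed the area $\vk(r)$ of a ball of the same radius $r$ in the model
plane of curvature $\kappa$.

Among non-smooth surfaces, every normed plane passes this test with
$\kappa=0$. One therefore adds property~(ET) of Lytchak and Wenger
\cite[Section~11]{LW}, which says that the space is infinitesimally
Euclidean. It is recalled in Section~\ref{sec:prelim}; equivalent
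conditions are given in \cite{LSo}. Lytchak and Stadler proved that
nothing more is needed \cite[Theorem~1.1]{LS}.

\begin{theorem}[Lytchak--Stadler]\label{thm:main}
Let $\kappa\in\R$. For a length space $X$ homeomorphic to a surface
without boundary, the following are equivalent.
\begin{enumerate}
\item The curvature of $X$ is locally bounded below by $\kappa$ in the
sense of Alexandrov.
\item The space $X$ has property~\textup{(ET)}, and each compact set
$K\subset X$ admits a radius $r_K>0$ with
\begin{equation}\label{eq:ball}
 \HH^2(B_r(x))\leq\vk(r)\qquad(x\in K,\ 0<r<r_K).
\end{equation}
\end{enumerate}
\end{theorem}

That (i) implies (ii) is classical. The proof of the converse in
\cite{LS} starts from a conformal chart with factor $f$. It constructs a
semicontinuous representative of $\log f$ and proves
$\Delta\log f+\kappa f^2\leq0$, first in the viscosity sense and then for
distributions. Reshetnyak's theory of surfaces of bounded integral
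curvature turns this into a curvature bound away from cusp points.
These points are then treated by means of convex polygons and a
globalization theorem for incomplete spaces.

We also start from a conformal chart, but prove the \emph{linear}
inequality
\begin{equation}\label{eq:linear}
 \Delta(f^{-2})\geq2\kappa.
\end{equation}
It follows, directly for distributions, from one length--area estimate
and the trapezoidal rule. Since it holds in every conformal coordinate,
mollifying $f^{-2}$ produces smooth metrics of curvature at least
$\kappa$. We check that their distance functions converge to the metric
of $X$, and Toponogov's theorem finishes the proof. Thus, once the chart
is given, only real analysis and smooth comparison geometry are used.
Viscosity solutions, Reshetnyak's theory and cusps do not appear, and
the argument is the same for all signs of $\kappa$.

Several ideas are borrowed. The chart comes from Rajala's uniformization
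theorem \cite{Rajala}, as in \cite[Appendix~A]{LS}. The radial stars and
the logarithmic energy estimate of Section~\ref{sec:radial} are those of
\cite[Section~4]{LS}; we put that estimate in a sharp form. Changing
coordinates to recover a gradient term is a device of
\cite[Section~5]{LS}. In the form used here it extends the Montel--Rad\'o
criterion, by which $\log u$ is subharmonic if all the functions
$e^{\xi\cdot z}u$ are; see \cite{Rado}. That a shortcut would force too
much area into a ball is the idea of \cite[Proposition~6.5]{LS}, although
our estimate is different. The convergence of distances uses the argument
behind the segment inequality of Cheeger and Colding
\cite[Theorem~2.11]{CC}. No result of \cite{LS} is assumed.

Section~\ref{sec:prelim} collects standard facts and
Section~\ref{sec:charts} provides the chart. Section~\ref{sec:radial}
contains the length--area estimate. In Section~\ref{sec:curvature} we
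prove \eqref{eq:linear} and construct the smooth metrics.
Section~\ref{sec:metric} identifies their limit, and
Section~\ref{sec:proof} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $d$ for the metric of $X$ and $B_r(x)$ for its open balls. The
words \emph{disc} and \emph{circle} refer to the Euclidean metric of
$\C=\R^2$, where $\HH^2$ equals Lebesgue measure $\LL^2$. The unit disc is
$\D$, and $\av{\,\cdot\,}$ denotes the mean over $\theta\in S^1$.

Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. If
$\kappa>0$, all radii of metric balls are taken below
$\pi/(2\sqrt\kappa)$, so that $\sn$ is increasing. We have
$\vk'=2\pi\sn$. The function $T(r)=2\sn(r/2)/\sn'(r/2)$ satisfies
\begin{equation}\label{eq:T}
 (\log T)'=\frac1{\sn},\qquad T(r)=r+\frac{\kappa}{12}r^3+O(r^5).
\end{equation}

Four distinct points satisfy \emph{$\kappa$-comparison} if, at each of
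them, the three $\kappa$-comparison angles spanned by the other points
add up to at most $2\pi$. The curvature of $X$ is \emph{locally bounded
below by $\kappa$} if every point has a neighborhood in which all
quadruples satisfy $\kappa$-comparison \cite{BGP,AKP}. We use Toponogov's
theorem in its local form.

\begin{theorem}[Toponogov]\label{thm:top}
Let $o$ be a point of a smooth, possibly incomplete, Riemannian surface
of curvature at least $\kappa$. If the closed ball of radius $10\sigma$
about $o$ is compact, then all quadruples in the ball of radius $\sigma$
about $o$ satisfy $\kappa$-comparison.
\end{theorem}

The usual proof by Hessian comparison \cite[Section~12.2]{Petersen} gives
this statement, since it involves only the sides of a triangle and the
shortest paths from a vertex to the opposite side. See also
\cite[Section~4.1]{LN}.

For Sobolev maps $w\in W^{1,2}(\D,X)$ we refer to \cite{HKST} and
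\cite[Sections~3 and~4]{LW}. Up to a null set, $\D$ is a countable union
of compact sets on which $w$ is a Lipschitz map into $X$. At almost every
point $z$ of such a set $A$ there is a seminorm $\apmd w_z$ on $\R^2$ with
\begin{equation}\label{eq:md}
 d(w(y),w(y'))=\apmd w_z(y-y')+o(|y-z|+|y'-z|),\qquad y,y'\in A.
\end{equation}
The minimal weak upper gradient of $w$ is
$g_w(z)=\max_{|v|=1}\apmd w_z(v)$. Property~(ET) means that, for all such
$w$ and almost all $z$, the square of $\apmd w_z$ is a quadratic form.

Finally, Sobolev functions are absolutely continuous on almost all
coordinate lines. We need this in the following form. Let
$\rho\in W^{1,2}_{\loc}$ be a continuous function on a planar domain, with
$|\nabla\rho|\leq f$ almost everywhere. Let
$(t,\theta)\mapsto\gamma_\theta(t)$ be smooth coordinates on an open
subset. Then, for almost every $\theta$ and all intervals $[t_1,t_2]$ in
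the domain of $\gamma_\theta$,
\begin{equation}\label{eq:acl}
 |\rho(\gamma_\theta(t_2))-\rho(\gamma_\theta(t_1))|
 \leq\int_{t_1}^{t_2}f(\gamma_\theta(t))\,|\gamma_\theta'(t)|\dd t.
\end{equation}

\section{Conformal charts}\label{sec:charts}

In Sections~\ref{sec:charts}--\ref{sec:metric}, the space $X$ satisfies
condition (ii) of Theorem~\ref{thm:main}. A \emph{chart} is a
homeomorphism $\Phi$ from a domain $D\subset\C$ onto an open subset of
$X$, together with a nonnegative Borel function $f\in L^2_{\loc}(D)$, its
\emph{conformal factor}, such that:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item for each $p\in X$, the function $\rho=d(p,\Phi(\cdot))$ belongs to
$W^{1,2}_{\loc}(D)$ and $|\nabla\rho|\leq f$ almost everywhere;
\item $\int_Ef^2\dd z\leq\HH^2(\Phi(E))$ for all Borel sets $E\subset D$.
\end{enumerate}
Restrictions of charts are charts. If $F$ is holomorphic and injective on
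$D$, then $\Phi\circ F^{-1}$ is a chart with factor $(f/|F'|)\circ F^{-1}$.

\begin{proposition}\label{prop:chart}
Every point of $X$ lies in the image of a chart.
\end{proposition}

\begin{proof}
Let $U$ be a relatively compact open neighborhood of the point,
homeomorphic to $\R^2$ and equipped with the restricted metric. By
\eqref{eq:ball} and compactness, there is a constant $C$ such that all
balls in $U$, of any radius $r$, have area at most $Cr^2$. By
\cite[Theorems~1.4 and~1.6]{Rajala}, such a space is the image of a planar
domain $\Omega$ under a homeomorphism $\Psi$ which changes the moduli of
curve families at most by a fixed factor $k$. By
\cite[Theorem~1.1]{Williams}, it follows that
$\Psi\in W^{1,2}_{\loc}(\Omega,X)$ and $g_\Psi^2\leq kJ_\Psi$ almost
everywhere. Here $J_\Psi$ is the density of the absolutely continuous part
of the measure $E\mapsto\HH^2(\Psi(E))$.

Property~(ET) gives a measurable field of positive semidefinite symmetric
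matrices $P_z$ with $\apmd\Psi_z(v)=|P_zv|$. The area formula
\cite{Kirchheim}, applied on the sets where $\Psi$ is Lipschitz, gives
$J_\Psi(z)=\det P_z$ almost everywhere. So $\|P_z\|^2\leq k\det P_z$,
that is, $P_z$ either vanishes or has distortion at most $k$. The
measurable Riemann mapping theorem now provides a quasiconformal
homeomorphism $F\colon\Omega\to D\subset\C$ and a Borel function $f\geq0$
on $D$ with
\[
 |P_zv|=f(F(z))\,|DF_zv|\qquad\text{for almost all $z$ and all $v$}.
\]
(Where $P_z=0$, prescribe the Beltrami coefficient $0$ and put
$f(F(z))=0$.) Planar quasiconformal maps preserve null sets and
$W^{1,2}_{\loc}$, and they obey the chain rule and the change of variables
formula; see \cite[Chapters~3 and~5]{AIM}. By \eqref{eq:md}, the
derivative of $d(p,\Psi(\cdot))$ at $z$ in direction $v$ is at most
$|P_zv|$. Hence $\Phi=\Psi\circ F^{-1}$ satisfies (C1). The identity
$(f\circ F)^2\det DF=J_\Psi$ gives (C2) and $f\in L^2_{\loc}(D)$.
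\end{proof}

When working in a chart, we identify $D$ with $\Phi(D)$.

\section{Conformal factor: a sharp radial estimate}\label{sec:radial}

Fix a chart and a compact set $K\subset D$. Take $R>0$ such that the
closed Euclidean $R$-neighborhood $K_R$ of $K$ lies in $D$. Then take
$r_0\in(0,r_K)$ such that $d(x,x+R\theta)>r_0$ for all $x\in K$ and
$\theta\in S^1$. For $x\in K$, $0\leq t\leq R$ and $0<r\leq r_0$, put
\[
 Q_{x,\theta}(t)=\int_0^tf(x+s\theta)\dd s,\qquad
 \tau_{x,\theta}(r)=\inf\{t:Q_{x,\theta}(t)\geq r\}.
\]
By (C1) and \eqref{eq:acl}, for almost every $\theta$ we have
$d(x,x+t\theta)\leq Q_{x,\theta}(t)$ for all $t$, and so
$\tau_{x,\theta}(r)\leq R$. Ignoring the other directions, we see that the
star $S_r(x)=\{x+t\theta:0\leq t<\tau_{x,\theta}(r)\}$ lies in $B_r(x)$.
Thus (C2) and \eqref{eq:ball} give
\begin{equation}\label{eq:star}
 A_x(r):=\int_{S_r(x)}f^2\dd z\leq\vk(r).
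\end{equation}

Call $x\in K$ \emph{good} if it is a Lebesgue point of $f$, if
$Q_{x,\theta}(t)/t\to f(x)$ as $t\to0$ for almost every $\theta$, and if
$m_x(\theta)=\sup_{0<t\leq R}Q_{x,\theta}(t)/t$ is integrable over $S^1$.
Almost every $x\in K$ is good. Indeed, fix $\theta$ and apply the
one-dimensional differentiation and maximal theorems on the lines parallel
to $\theta$. They give the convergence for almost every $x$, as well as
$\int_Km_x(\theta)^2\dd x\leq C\int_{K_R}f^2\dd z$ with a universal $C$.
Now use Fubini's theorem.

\begin{proposition}\label{prop:radial}
If $x\in K$ is good, then $f(x)>0$ and
\begin{equation}\label{eq:radial}
 \av{\log\tau_{x,\theta}(r)}\geq\log\frac{T(r)}{f(x)},
 \qquad0<r\leq r_0.
\end{equation}
\end{proposition}

Equality holds at $x=0$ for the factor $(1+\kappa|z|^2/4)^{-1}$ of the
model plane.

\begin{proof}
We drop $x$ and $\theta$ from the notation and also view $Q$ as a function
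of $z=x+t\theta$. Let $a=f(x)$, $0<\eps<r$ and $L=\log(T(r)/T(\eps))$.
Integrate the inequality
\[
 \frac{2Q'}{\sn Q}\leq\frac1t+\frac{t\,(Q')^2}{\sn^2Q}
\]
over $\tau(\eps)<t<\tau(r)$ and average over $\theta$. Since $Q'=f$,
we obtain from \eqref{eq:T} that
\[
 2L\leq\av{\log\frac{\tau(r)}{\tau(\eps)}}
 +\frac1{2\pi}\int_{S_r\setminus S_\eps}\frac{f^2}{\sn^2Q}\dd z.
\]
The function $\psi(s)=1/\sn^2(\max\{s,\eps\})$ is nonincreasing, so the
nonempty superlevel sets of $\psi(Q)$ in $S_r$ are stars $S_s$. Applying
\eqref{eq:star} to each of them gives
$\int_{S_r}\psi(Q)f^2\dd z\leq\int_0^r\psi\,\vk'\dd s$, that is,
\[
 \frac{A(\eps)}{\sn^2\eps}
 +\int_{S_r\setminus S_\eps}\frac{f^2}{\sn^2Q}\dd z
 \leq\frac{\vk(\eps)}{\sn^2\eps}+2\pi L.
\]
The last two displays combine to
\begin{equation}\label{eq:eps}
 \log T(r)\leq\av{\log\tau(r)}+\av{\log\frac{T(\eps)}{\tau(\eps)}}
 +\frac{\vk(\eps)-A(\eps)}{2\pi\sn^2\eps}.
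\end{equation}

Let $\eps\to0$. For almost every $\theta$, the ratio
$\eps/\tau(\eps)=Q(\tau(\eps))/\tau(\eps)$ is at most $m_x(\theta)$ and
tends to $a$. (If $\tau(\eps)\not\to0$, then $Q$ vanishes near $0$, and
both $a$ and the limit are zero.) By Fatou's lemma, the upper limit of the
second term on the right of \eqref{eq:eps} is at most
$\log a\in[-\infty,\infty)$. The first term is at most $\log R$ and the
third is at most $\frac12+o(1)$. Hence $a>0$.

It follows that the indicator functions of the sets $(S_\eps-x)/\eps$
converge almost everywhere to that of a disc of radius $1/a$. Moreover,
$z\mapsto f(x+\eps z)$ converges to $a$ in $L^1_{\loc}$. Fatou's lemma
gives $\liminf A(\eps)/\eps^2\geq\pi$. So the third term has nonpositive
upper limit, and \eqref{eq:radial} follows.
\end{proof}

Since $\tau_{x,\theta}(r_0)\leq R$, we get $1/f\leq R/T(r_0)$ almost
everywhere on $K$. As $K$ was arbitrary,
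\begin{equation}\label{eq:bounded}
 1/f\in L^\infty_{\loc}(D).
\end{equation}
For good $x$ and $r\leq r_0$, Jensen's inequality turns \eqref{eq:radial}
into
\begin{equation}\label{eq:jensen}
 \av{\tau_{x,\theta}(r)}\geq\frac{T(r)}{f(x)},\qquad
 \LL^2(S_r(x))=\pi\av{\tau_{x,\theta}(r)^2}\geq\frac{\pi T(r)^2}{f(x)^2}.
\end{equation}
The first inequality will give the curvature bound. The second will be
used to identify the metric.

\section{The linear curvature inequality}\label{sec:curvature}

\subsection{The trapezoidal rule}

\begin{proposition}\label{prop:linear}
In every chart, $\Delta(f^{-2})\geq2\kappa$ in the sense of distributions.
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(D)$ be nonnegative, and use the notation of
Section~\ref{sec:radial} with $K=\operatorname{supp}\varphi$. By
\eqref{eq:bounded}, there is $M$ with $f\geq1/M$ almost everywhere on
$K_R$. Redefine $f$ to be $1/M$ on $\C\setminus K_R$. This does not change
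$\tau_{z,\theta}(r)$ for $z\in K$ and $r\leq r_0$. Now
$\tau_\theta=\tau_{z,\theta}(r)$ is defined for almost all
$(z,\theta)\in\C\times S^1$, and
\begin{equation}\label{eq:tau}
 \tau_\theta\leq Mr,\qquad\tau_\theta/r\to1/f(z)\quad\text{as }r\to0.
\end{equation}
The first inequality in \eqref{eq:jensen} gives
\begin{equation}\label{eq:tested}
 T(r)\int\varphi\dd z\leq
 \av{\int\varphi\,\frac{\tau_\theta+\tau_{-\theta}}2\,f\dd z}.
\end{equation}

We compute the right side on lines parallel to $\theta$. On almost every
such line, $f$ is locally integrable and at least $1/M$ almost everywhere.
Let $t$ be a Euclidean coordinate on the line, increasing in direction
$\theta$. Let $t(s)$ be the inverse of $s(t)=\int_0^tf$. Then
$ds=f\dd t$, and at the point $t(s)$ we have
\[
 \tau_\theta=t(s+r)-t(s),\qquad\tau_{-\theta}=t(s)-t(s-r).
\]
Shifting $s$ by $r$ in the term containing $\tau_{-\theta}$, we find
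\[
 \int\varphi\,\frac{\tau_\theta+\tau_{-\theta}}2\,f\dd t
 =\int\frac{\varphi(t(s))+\varphi(t(s+r))}2\,
   \bigl(t(s+r)-t(s)\bigr)\dd s.
\]
The last integrand is the trapezoidal approximation to an integral of
$\varphi$. By Taylor's formula it equals
\[
 \int_{t(s)}^{t(s+r)}\varphi\dd t
 +\frac1{12}\,\partial_\theta^2\varphi(t(s))\,\tau_\theta^3+O(r^4).
\]
The constant in the error depends only on $\varphi$ and $M$, and the error
vanishes at distance greater than $Mr$ from $K$. The first term has
$s$-integral exactly $r\int\varphi\dd t$, because a given $t$ lies in
$[t(s),t(s+r)]$ precisely when $s\in[s(t)-r,s(t)]$.

Integrate over the parallel lines and average over $\theta$. Since $f$ is
locally integrable in the plane, \eqref{eq:tested} becomes
\[
 (T(r)-r)\int\varphi\dd z\leq
 \frac1{12}\av{\int\partial_\theta^2\varphi\;\tau_\theta^3\,f\dd z}+O(r^4).
\]
Divide by $r^3/12$ and let $r\to0$. Using \eqref{eq:T}, \eqref{eq:tau},
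dominated convergence and $\av{\partial_\theta^2\varphi}=\frac12\Delta\varphi$,
we obtain $\kappa\int\varphi\dd z\leq\frac12\int f^{-2}\Delta\varphi\dd z$.
\end{proof}

\subsection{Smoothing}

\begin{proposition}\label{prop:smooth}
Let $D_0\Subset D$ be an open disc. There are $c>0$ and, for small
$\eps>0$, smooth functions $f_\eps\geq c$ on $D_0$ such that
\begin{enumerate}
\item the metric $g_\eps=f_\eps^2|dz|^2$ has curvature at least $\kappa$;
\item almost everywhere, $f_\eps\leq f$ and $f_\eps\to f$ as $\eps\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $u=f^{-2}\in L^\infty_{\loc}(D)$ and fix $\xi\in\R^2=\C$. A primitive
$F$ of $\exp(\bar\xi z/2)$ is locally injective and satisfies
$|F'|^2=e^{\xi\cdot z}$, where the dot is the Euclidean inner product. In
the local coordinate $F$, the inverse square $\tilde u$ of the conformal
factor is given by $\tilde u\circ F=|F'|^2u$. Proposition~\ref{prop:linear},
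applied to $\tilde u$, yields
\[
 \Delta(e^{\xi\cdot z}u)=|F'|^2(\Delta\tilde u)\circ F
 \geq2\kappa e^{\xi\cdot z}.
\]
Thus, as distributions on $D$,
\begin{equation}\label{eq:family}
 \Delta u+2\,\xi\cdot\nabla u+|\xi|^2u\geq2\kappa
 \qquad\text{for all }\xi\in\R^2.
\end{equation}

Let $\eta_\eps\geq0$ be a standard radial mollifier supported in
$\{|z|\leq\eps\}$, and set
\[
 u_\eps=u*\eta_\eps+(1+|\kappa|)\eps^2,\qquad f_\eps=u_\eps^{-1/2}.
\]
The inequalities \eqref{eq:family} have constant coefficients, so they
survive mollification. They also survive the addition of a positive
constant. Hence $u_\eps$ satisfies them at every point of $D_0$. At a given
point, choose $\xi=-\nabla u_\eps/u_\eps$. We find that the curvature of
$g_\eps$ is
\[
 \frac{u_\eps}2\,\Delta\log u_\eps
 =\frac12\Bigl(\Delta u_\eps-\frac{|\nabla u_\eps|^2}{u_\eps}\Bigr)
 \geq\kappa.
\]

The functions $u_\eps$ are uniformly bounded on $D_0$, which gives $c$,
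and they converge to $u$ at its Lebesgue points. Finally,
$u-\kappa|z|^2/2$ is subharmonic by Proposition~\ref{prop:linear}. At
Lebesgue points, the sub-mean value inequality gives
$u*\eta_\eps\geq u-|\kappa|\eps^2/2$, and so $f_\eps\leq f$.
\end{proof}

\section{Identification of the limit metric}\label{sec:metric}

The function $f$ is only defined almost everywhere, so a single curve in
$X$ could a priori be shorter than $f$ suggests. We first exclude this. The
star of a suitable center nearly exhausts the area allowed for a ball, and
a shortcut leading out of the star would add too much.

\begin{lemma}\label{lem:short}
At every point $p\in D$,
\[
 \Lambda:=\limsup_{q\to p}\frac{|q-p|}{d(p,q)}
 \ \leq\ b:=\esslimsup_{z\to p}\frac1{f(z)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bounded}, $b$ is finite. Fix $M>b$ and $\lambda>1$. Let
$K\subset D$ be a closed disc centered at $p$ on which $f\geq1/M$ almost
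everywhere. Take $q\neq p$ close to $p$ and put $r=\lambda\,d(p,q)$. Then
$r\leq r_0$, and all good points $x$ sufficiently close to $p$ have the
following properties: $d(x,q)<r$, and $K$ contains both $B_r(x)$ and the
disc of radius $\max\{Mr,|q-x|\}$ about $x$. In particular, a shortest
path of $X$ joins $x$ to $q$ within $K$.

For $Mr<t<|q-x|$, the circle $C_t$ of radius $t$ about $x$ meets this path.
So it contains a point where $\rho=d(x,\cdot)$ is at most $d(x,q)$. For
almost every such $t$,
\[
 \int_{C_t\cap B_r(x)}f\,|dz|\geq r-d(x,q).
\]
Indeed, if $\rho$ reaches the value $r$ on $C_t$, this follows from (C1)
and \eqref{eq:acl}. Otherwise $C_t\subset B_r(x)$, and the integral is at
least $2\pi t/M>r$.

The star $S_r(x)\subset B_r(x)$ lies in the disc of radius $Mr$ about $x$,
so it misses these circles. We use $f^2\geq M^{-2}$ on the star and
$f^2\geq f/M$ on the circles. With \eqref{eq:ball}, (C2) and
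\eqref{eq:jensen}, this gives
\[
 \vk(r)\geq\int_{B_r(x)}f^2\dd z\geq
 \frac{\pi T(r)^2}{M^2f(x)^2}
 +\frac{\bigl(|q-x|-Mr\bigr)\bigl(r-d(x,q)\bigr)}M.
\]
This also holds if $|q-x|\leq Mr$, when the last term is nonpositive.

Let $x\to p$ through good points with $1/f(x)\to b$. Then divide by
$d(p,q)^2$ and take the upper limit as $q\to p$. The result is
\[
 \pi\lambda^2\geq\frac{\pi\lambda^2b^2}{M^2}
 +\frac{(\Lambda-\lambda M)(\lambda-1)}M.
\]
Since $M-b^2/M\leq2(M-b)$, we conclude that
\[
 \Lambda\leq\lambda M+\frac{2\pi\lambda^2}{\lambda-1}(M-b).
\]
Now let $M\downarrow b$ and then $\lambda\downarrow1$.
\end{proof}

Fix $o\in D$ and an open disc $D_0\Subset D$ centered at $o$. Let $c$ and
$g_\eps$ be as in Proposition~\ref{prop:smooth}, and let $d_\eps$ be the
distance of $(D_0,g_\eps)$. Choose $\sigma>0$ so small that $D_0$ contains
both $B_{2\sigma}(o)$ and the closed disc of radius $10\sigma/c$ about
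$o$. Since $d_\eps(p,q)\geq c|p-q|$, the closed $d_\eps$-ball of radius
$10\sigma$ about $o$ is compact for every $\eps$. Put $B=B_\sigma(o)$.

\begin{proposition}\label{prop:limit}
For all $p,q\in B$, we have $d_\eps(p,q)\leq d(p,q)$, and
$d_\eps(p,q)\to d(p,q)$ as $\eps\to0$.
\end{proposition}

\begin{proof}
The function $f_\eps$ is continuous and $f_\eps\leq f$ almost everywhere.
So Lemma~\ref{lem:short} gives $\limsup_{q\to p}d_\eps(p,q)/d(p,q)\leq1$ at
\emph{every} $p\in D_0$. If $\gamma$ is a curve in $D_0$ parametrized by
$d$-arclength, the continuous function
$t\mapsto d_\eps(\gamma(0),\gamma(t))$ therefore has upper Dini derivative
at most $1$ everywhere, and so it is at most $t$. Almost minimizing curves
between points of $B$ stay in $B_{2\sigma}(o)\subset D_0$. Hence
$d_\eps\leq d$ on $B$.

For the convergence, fix $p\in B$ and put $\rho=d(p,\cdot)$ and
$e_\eps=\rho-d_\eps(p,\cdot)$. Consider the unit speed $g_\eps$-geodesics
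$\gamma_\theta(t)$ from $p$, for $0<t<\ell(\theta)$, where $\ell(\theta)$
is the minimum of $2\sigma$ and the cut time. They define smooth polar
coordinates on an open set. This set contains almost all of $B$, because
$d_\eps\leq d<2\sigma$ on $B$. Write the area element as
$f_\eps^2\dd z=J(t,\theta)\dd t\dd\theta$. By Jacobi field comparison,
$J(t,\theta)/\sn t$ is nonincreasing in $t$. Thus, for fixed
$\delta\in(0,\sigma)$,
\begin{equation}\label{eq:jacobi}
 J(t,\theta)\leq C_\delta\,J(s,\theta)
 \quad\text{if }\delta\leq s\leq t<\ell(\theta),
 \qquad C_\delta=\frac{\sn(2\sigma)}{\sn\delta}.
\end{equation}

Let $\omega(\delta)$ be the maximum of $\rho$ on the closed disc of radius
$\delta/c$ about $p$. It does not depend on $\eps$ and tends to $0$ with
$\delta$. Put $G=f/f_\eps-1\geq0$. The Euclidean speed of $\gamma_\theta$
is $1/f_\eps\leq1/c$, so $\rho(\gamma_\theta(t))\leq\omega(\delta)$ for
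$t\leq\delta$. For almost every $\theta$ and all
$t\in(\delta,\ell(\theta))$, (C1) and \eqref{eq:acl} then give
\[
 e_\eps(\gamma_\theta(t))=\rho(\gamma_\theta(t))-t
 \leq\omega(\delta)+\int_\delta^tG(\gamma_\theta(s))\dd s.
\]
Integrating the positive part of $e_\eps-\omega(\delta)$ against
$J\dd t\dd\theta$ and using \eqref{eq:jacobi}, we obtain
\[
 c^2\int_B\bigl(e_\eps-\omega(\delta)\bigr)_+\dd z
 \leq2\sigma C_\delta\int_{D_0}Gf_\eps^2\dd z
 =2\sigma C_\delta\int_{D_0}(f-f_\eps)f_\eps\dd z.
\]
The right side tends to $0$ as $\eps\to0$, by dominated convergence with
majorant $f^2$. Since $\delta$ is arbitrary and $e_\eps\geq0$ on $B$, the
functions $e_\eps$ tend to $0$ in Lebesgue measure on $B$. They are
$2$-Lipschitz on $(B,d)$, and nonempty open sets have positive Lebesgue
measure. Hence they tend to $0$ at every point of $B$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

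\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i); we recall the standard argument. The dimension theory of
Alexandrov spaces is local, and it shows that the Hausdorff dimension of
$X$ equals its topological dimension $2$; see \cite[Section~6]{BGP} and
\cite[Chapter~15]{AKP}. By Perelman's construction, every point has a
compact convex neighborhood, which is a two-dimensional Alexandrov space
of curvature at least $\kappa$; see \cite[Section~7.1]{Petrunin} and, for
the local setting, \cite[Proposition~1.1]{LN}. In such a space, balls of
radius $r$ have area at most $\vk(r)$ \cite[Theorem~10.2]{BGP}. Covering
$K$ by the interiors of finitely many such neighborhoods gives
\eqref{eq:ball}.

Property~(ET) follows as in \cite[Section~11]{LW}. Let $s=\apmd w_z$,
where $z$ is a density point of $A$ at which \eqref{eq:md} holds. If $s$ is
degenerate, it is the absolute value of a linear form. If $s$ is a norm,
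then each quadruple in $(\R^2,s)$ is a limit of rescaled quadruples of $X$
which shrink to $w(z)$. So $(\R^2,s)$ has nonnegative curvature, and
comparison for medians gives
\[
 s(v+v')^2+s(v-v')^2\geq2s(v)^2+2s(v')^2.
\]
Replacing $v,v'$ by $v+v',v-v'$ gives the reverse inequality. Thus $s$ is
Euclidean.

Assume (ii) and let $o\in X$. Take a chart around $o$ from
Proposition~\ref{prop:chart}, and let $d_\eps$, $\sigma$ and $B$ be as in
Section~\ref{sec:metric}. By Proposition~\ref{prop:limit}, the set $B$ lies
in the $d_\eps$-ball of radius $\sigma$ about $o$. By
Proposition~\ref{prop:smooth} and Theorem~\ref{thm:top}, every quadruple in
$B$ satisfies $\kappa$-comparison with respect to each $d_\eps$. Since
$d_\eps\to d$ on $B$, it does so with respect to $d$. This proves (i).
\end{proof}

\end{document}
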